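\documentclass[12pt,a4paper]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tu}{\tilde{u}}
\newcommand{\tc}{\tilde{c}}
\DeclareMathOperator{\Id}{I}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theo}[lemma]{Theorem}
\newtheorem{coro}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}

\title{A short proof of the strengthened inequalities\\ for the mean width and the $\ell$-norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Among convex bodies whose L\"owner ellipsoid is the unit ball, the regular simplex has the largest $\ell$-norm, by a theorem of Barthe, and the smallest mean width, by a theorem of Schmuckenschl\"ager. B\"or\"oczky, Fodor and Hug proved stability versions of these theorems, of their polar forms, and of their analogues for centered isotropic measures. We give a short, self-contained proof of all these stability results. It replaces $\varepsilon^{1/4}$ by $\varepsilon$, which is the optimal order, without increasing the constants.
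\end{abstract}

\section{Introduction}

The isoperimetric inequality and Urysohn's inequality single out the Euclidean ball among convex bodies of given volume. To reverse an inequality of this kind, one first puts the body into a suitable affine position, and the extremal body is then typically a simplex. In the two classical positions, the unit ball is the John ellipsoid of the body (the inscribed ellipsoid of largest volume) or its L\"owner ellipsoid (the circumscribed ellipsoid of smallest volume). For the volume, the extremality of the regular simplex in these positions is due to Ball \cite{Bal91} and Barthe \cite{Bar98}, respectively. This note concerns the mean width and the $\ell$-norm.

We work in $\R^n$, $n\geq2$, with scalar product $\langle\cdot\,,\cdot\rangle$, norm $\|\cdot\|$, unit ball $B^n$ and volume $V$, and we put $\kappa_n=V(B^n)$. Let $\sigma$ be the uniform probability measure on $S^{n-1}$, and let $\gamma_n$ be the standard Gaussian measure. If a convex body $K$ contains the origin $o$ in its interior, then $h_K$, $\|\cdot\|_K$ and $K^\circ$ denote its support function, gauge and polar body. Its mean width is $W(K)=2\int h_K\,d\sigma$, and its $\ell$-norm is
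\begin{equation}\label{ell}
\ell(K)=\int_{\R^n}\|x\|_K\,\gamma_n(dx)=\ell(B^n)\int_{S^{n-1}}\|u\|_K\,\sigma(du)=\tfrac{\ell(B^n)}2\,W(K^\circ).
\end{equation}
We fix a regular simplex $\Delta_n$ with vertices on $S^{n-1}$. Thus $\Delta_n^\circ=-n\Delta_n$ and
$$
\tfrac1nB^n\subset\Delta_n\subset B^n\subset\Delta_n^\circ\subset nB^n.
$$

\begin{theo}[Barthe \cite{Bar98b}, Schmuckenschl\"ager \cite{Sch99}]\label{classical}
If $B^n$ is the L\"owner ellipsoid of $K$, then $\ell(K)\leq\ell(\Delta_n)$ and $W(K)\geq W(\Delta_n)$. If $B^n$ is the John ellipsoid of $K$, then $\ell(K)\geq\ell(\Delta_n^\circ)$ and $W(K)\leq W(\Delta_n^\circ)$.
\end{theo}

A Borel measure $\mu$ on $S^{n-1}$ is isotropic if $\int u\otimes u\,\mu(du)=\Id_n$, and centered if $\int u\,\mu(du)=o$. For a measure with both properties, Li, Leng \cite{LiL12} stated and proved the above inequalities for $Z_\infty(\mu)=\conv\supp\mu$ and its polar.

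We write $\delta_H$ for the Hausdorff distance and $\delta_{\rm vol}$ for the volume of the symmetric difference. In the next four statements, $\varepsilon>0$ and
$$
c=n^{26n}.
$$

\begin{theo}\label{Lowner}
If $B^n$ is the L\"owner ellipsoid of a convex body $K$ and $\ell(K)\geq(1-\varepsilon)\ell(\Delta_n)$, then some $T\in O(n)$ satisfies
$$
\delta_{\rm vol}(K,T\Delta_n)\leq c\,\varepsilon\qquad\text{and}\qquad\delta_H(K,T\Delta_n)\leq c\,\varepsilon.
$$
\end{theo}

\begin{theo}\label{John}
If $B^n$ is the John ellipsoid of a convex body $K$ and $\ell(K)\leq(1+\varepsilon)\ell(\Delta_n^\circ)$, then some $T\in O(n)$ satisfies
$$
\delta_{\rm vol}(K,T\Delta_n^\circ)\leq c\,\varepsilon\qquad\text{and}\qquad\delta_H(K,T\Delta_n^\circ)\leq(c\,\varepsilon)^{1/n}=n^{26}\varepsilon^{1/n}.
$$
\end{theo}

\begin{coro}\label{width}
Let $K$ be a convex body in $\R^n$.
\begin{enumerate}
\item[\rm(i)] If $B^n$ is the John ellipsoid of $K$ and $W(K)\geq(1-\varepsilon)W(\Delta_n^\circ)$, then $\delta_H(K,T\Delta_n^\circ)\leq c\,\varepsilon$ for some $T\in O(n)$.
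\item[\rm(ii)] If $B^n$ is the L\"owner ellipsoid of $K$ and $W(K)\leq(1+\varepsilon)W(\Delta_n)$, then $\delta_H(K,T\Delta_n)\leq(c\,\varepsilon)^{1/n}$ for some $T\in O(n)$.
\end{enumerate}
\end{coro}

\begin{theo}\label{measure}
Suppose that a centered isotropic measure $\mu$ on $S^{n-1}$ satisfies one of the following:
\begin{enumerate}
\item[\rm(a)] $\ell(Z_\infty(\mu))\geq(1-\varepsilon)\ell(\Delta_n)$;
\item[\rm(b)] $W(Z_\infty(\mu)^\circ)\geq(1-\varepsilon)W(\Delta_n^\circ)$;
\item[\rm(c)] $\ell(Z_\infty(\mu)^\circ)\leq(1+\varepsilon)\ell(\Delta_n^\circ)$;
\item[\rm(d)] $W(Z_\infty(\mu))\leq(1+\varepsilon)W(\Delta_n)$.
\end{enumerate}
Then $\delta_H(\supp\mu,\{w_1,\ldots,w_{n+1}\})\leq c\,\varepsilon$ for the vertices $w_1,\ldots,w_{n+1}\in S^{n-1}$ of some regular simplex.
\end{theo}

B\"or\"oczky, Fodor, Hug \cite[Theorems 1.3, 1.4, 1.6, Corollary 1.5]{BFH21} proved these statements with $\varepsilon^{1/4}$ in place of $\varepsilon$, and with constants between $n^{26n}$ and $n^{29n}$ in place of $c$. Their estimates follow from ours if $\varepsilon\leq1$, and are trivial otherwise. The examples in the introduction of \cite{BFH21} show that the orders in Theorems~\ref{Lowner} and \ref{John} and in Corollary~\ref{width} cannot be improved. Origin symmetric bodies are treated in \cite{BFH25}.

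The closest recent work is by Paatur \cite{Paa26}, who proves a linear stability estimate for the Gaussian width of sets that carry an isotropic measure. After lifting to $\R^{n+1}$, it can be used to obtain the order $\varepsilon$ in Theorem~\ref{measure} (c), (d). However, its constant comes from a compactness argument and is not explicit, and it does not concern Barthe's inequality. Ammari \cite{Amm26} proves sharp stability of the Brascamp--Lieb inequality for a fixed extremizable datum, with a constant depending on the datum. In our problem the datum is the unknown.

Like \cite{BFH21}, we start from Barthe's transportation proof \cite{Bar98} of the Brascamp--Lieb inequality and its reverse, find a nearly inscribed regular simplex, and finish by comparing volumes. Barthe's proof uses two inequalities, one for a determinant and one for a quadratic form. In \cite{BFH21}, the gain is extracted from the determinant. We keep instead the exact remainder in the quadratic inequality. Since the transportation map is a contraction, the forward and the reverse inequality are both improved by the \emph{same} function of a standard Gaussian vector, and Mehler's formula bounds its mean from below by an explicit double sum $D$ (Section~\ref{secBL}). Averaging the contact points then yields a simplex that is regular up to an error linear in $D$ (Section~\ref{secsimplex}).

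This removes the need for a stable determinant inequality, for bounds on second derivatives of transportation maps, for a bound on the number of contact points, and for the approximation lemmas of B\"or\"oczky, Hug \cite{BoH17}. Gr\"unbaum's inequality and the special case of Mahler's conjecture used in \cite{BFH21} are not needed either. Beyond elementary facts, we quote only John's theorem and Mehler's formula.

\section{Discrete isotropic measures and their lifting}\label{seclift}

By John's theorem \cite{Joh48,Bal92}, $B^n$ is the L\"owner ellipsoid of a convex body $K\subset B^n$ if and only if there are $u_1,\ldots,u_k\in K\cap S^{n-1}$ and $c_1,\ldots,c_k>0$ with
\begin{equation}\label{iso}
\sum_ic_i\,u_i\otimes u_i=\Id_n,\qquad\sum_ic_iu_i=o,
\end{equation}
and $B^n$ is the John ellipsoid of $K$ if and only if it is the L\"owner ellipsoid of $K^\circ$. The support of a centered isotropic measure $\mu$ also contains a system satisfying \eqref{iso}. Indeed, $\mu/n$ is a probability measure, so its barycenter $(\frac1n\Id_n,o)$ lies in the convex hull of the compact set $\{(u\otimes u,u):u\in\supp\mu\}$.

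We fix such a system and put
$$
C=\conv\{u_1,\ldots,u_k\},\qquad N=n+1.
$$
If $x\in C^\circ$, then $0\leq\sum_ic_i(1-\langle x,u_i\rangle)(\|x\|+\langle x,u_i\rangle)=n\|x\|-\|x\|^2$. Hence $C^\circ\subset nB^n$.

Following Ball \cite{Bal91}, we identify $\R^n$ with $e^\bot$ for a unit vector $e\in\R^N$, and set
$$
\tu=\sqrt{\tfrac nN}\,u+\tfrac1{\sqrt N}\,e\quad\text{for }u\in\R^n,\qquad\tc_i=\tfrac Nn\,c_i.
$$
The $\tu_i$ are unit vectors, and \eqref{iso} becomes
\begin{equation}\label{lift}
\sum_i\tc_i\,\tu_i\otimes\tu_i=\Id_N,\qquad\sum_i\tc_i=N,\qquad\sum_i\tc_i\tu_i=\sqrt N\,e.
\end{equation}
Points $w_1,\ldots,w_N\in\R^n$ are the vertices of a regular simplex inscribed in $B^n$ exactly when their lifts form an orthonormal basis. For any orthonormal basis $f_1,\ldots,f_N$ of $\R^N$, the numbers
\begin{equation}\label{pij}
p_{ij}=\tc_i\langle\tu_i,f_j\rangle^2\qquad\text{satisfy}\qquad\sum_ip_{ij}=1,\qquad\sum_jp_{ij}=\tc_i.
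\end{equation}

For $x\in\R^N$ we abbreviate $x_i=\langle x,\tu_i\rangle$, so that $\sum_i\tc_ix_i^2=\|x\|^2$. We define
$$
M(x)=\max_ix_i,\qquad m(x)=\min\Big\{\max_i\theta_i:\ x=\sum_i\tc_i\theta_i\tu_i\Big\}.
$$
If $x=z+re$ with $z\in\R^n$, then
$$
M(x)=\sqrt{\tfrac nN}\,h_C(z)+\tfrac r{\sqrt N},\qquad m(x)=\tfrac1{\sqrt{nN}}\,\|-z\|_C+\tfrac r{\sqrt N}.
$$
For the second formula, note that $m(x)\leq t$ means that $t\sqrt Ne-x$ lies in the positive hull of the $\tu_i$, that is, $\|-z\|_C\leq\sqrt n\,(t\sqrt N-r)$.

Let $X$ be a standard Gaussian vector in $\R^N$, and let $g$ and $\Phi$ be the standard normal density and distribution function. Then $\E M(X)=\sqrt{n/N}\,\ell(C^\circ)$ and $\E m(X)=\ell(C)/\sqrt{nN}$. If $C=\Delta_n$, both random variables have the distribution function $\Phi^N$, and their common mean $\alpha$ satisfies $0<\alpha\leq\ell(B^n)\leq\sqrt n$. Writing a difference of means as the integral of a difference of distribution functions, we obtain
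\begin{align}
\alpha\left(1-\frac{\ell(C)}{\ell(\Delta_n)}\right)&=\int_\R\big(\gamma_N\{m\leq t\}-\Phi(t)^N\big)\,dt,\label{defL}\\
\alpha\left(\frac{\ell(C^\circ)}{\ell(\Delta_n^\circ)}-1\right)&=\int_\R\big(\Phi(t)^N-\gamma_N\{M<t\}\big)\,dt.\label{defJ}
\end{align}

\section{A remainder in the (reverse) Brascamp--Lieb inequality}\label{secBL}

With $\rho_{il}=\langle\tu_i,\tu_l\rangle$, let
$$
D=\sum_{i,l}\tc_i\tc_l\,\rho_{il}^2(1-\rho_{il})=\frac12\sum_{i,l}\tc_i\tc_l\,\|\tu_i-\tu_l\|^2\langle\tu_i,\tu_l\rangle^2.
$$
This sum vanishes exactly when any two of the $\tu_i$ are equal or orthogonal. The aim of this section is the following estimate.

\begin{prop}\label{Dsmall}
If $\ell(C)\geq(1-\varepsilon)\ell(\Delta_n)$ or $\ell(C^\circ)\leq(1+\varepsilon)\ell(\Delta_n^\circ)$, then $D\leq2^{27+3N/2}\sqrt n\,\varepsilon$.
\end{prop}

We first repeat Barthe's computation \cite{Bar98}, retaining the quadratic remainder. Let $g_N$ be the density of $\gamma_N$. Let $F$ be a $C^1$ function on an open interval $I$ such that $g(F(s))F'(s)=\lambda g(s)$ for a constant $\lambda>0$. For $x\in\R^N$ with all $x_i\in I$, put
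$$
\Theta_F(x)=\sum_i\tc_iF(x_i)\tu_i,\qquad Q_F(x)=\sum_i\tc_iF(x_i)^2-\|\Theta_F(x)\|^2.
$$
Expanding the squares, we see from \eqref{lift} that
\begin{equation}\label{square}
\sum_i\tc_i(F(x_i)-z_i)^2=Q_F(x)+\|z-\Theta_F(x)\|^2\qquad\text{for all }z\in\R^N.
\end{equation}
In particular, $Q_F\geq0$. The map $\Theta_F$ is injective, since $F$ is strictly increasing and so $\langle\Theta_F(x)-\Theta_F(y),x-y\rangle>0$ for $x\neq y$.

Apply \eqref{pij} to an eigenbasis of $d\Theta_F(x)=\sum_i\tc_iF'(x_i)\,\tu_i\otimes\tu_i$. The inequality between the arithmetic and geometric means gives the Ball--Barthe inequality
$$
\det d\Theta_F(x)=\prod_j\sum_ip_{ij}F'(x_i)\geq\prod_iF'(x_i)^{\tc_i}.
$$
Moreover, $g_N(\Theta_F(x))=e^{Q_F(x)/2}\prod_ig(F(x_i))^{\tc_i}$ and $g_N(x)=\prod_ig(x_i)^{\tc_i}$. Therefore
\begin{equation}\label{jac}
g_N(\Theta_F(x))\det d\Theta_F(x)\geq\lambda^Ne^{Q_F(x)/2}g_N(x).
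\end{equation}

For $t\in\R$, define the increasing bijection $\psi:\R\to(-\infty,t)$ by
$$
\Phi(\psi(s))=\Phi(t)\Phi(s),
$$
and let $\varphi$ be its inverse. Then \eqref{jac} applies to $\psi$ with $\lambda=\Phi(t)$, and to $\varphi$ with $\lambda=1/\Phi(t)$. Since $\psi(s)<s$ and $g/\Phi$ is decreasing, we have
\begin{equation}\label{contr}
0<\psi'(s)=\frac{(g/\Phi)(s)}{(g/\Phi)(\psi(s))}\leq1,
\end{equation}
an elementary instance of Caffarelli's contraction theorem \cite{Caf00}. We write $Q=Q_\psi$, which is defined on all of $\R^N$.

\begin{lemma}\label{BL}
For every $t\in\R$,
$$
\gamma_N\{m\leq t\}\geq\Phi(t)^N\,\E e^{Q(X)/2}\qquad\text{and}\qquad\gamma_N\{M<t\}\leq\Phi(t)^N\,\E e^{-Q(X)/2}.
$$
\end{lemma}

\begin{proof}
As $\Theta_\psi$ maps $\R^N$ into $\{m\leq t\}$, the first inequality follows by integrating \eqref{jac} for $F=\psi$.

For the second, let $M(x)<t$ and $y=\Theta_\varphi(x)$. We use \eqref{square} for $\psi$ at $y$ with $z=x$, then \eqref{contr} together with $x_i=\psi(\varphi(x_i))$, and then \eqref{square} for $\varphi$ at $x$ with $z=y$:
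$$
Q(y)\leq\sum_i\tc_i(\psi(y_i)-x_i)^2\leq\sum_i\tc_i(y_i-\varphi(x_i))^2=Q_\varphi(x).
$$
Hence \eqref{jac} for $F=\varphi$ gives $g_N(x)\leq\Phi(t)^Ne^{-Q(y)/2}g_N(y)\det d\Theta_\varphi(x)$. Integrate over $\{M<t\}$ and change variables from $x$ to $y$.
\end{proof}

\begin{lemma}\label{mehler}
If $t\in[0,1]$, then $\E Q(X/\sqrt2)\geq2^{-26}D$.
\end{lemma}

\begin{proof}
Expand $f(s)=\psi(s/\sqrt2)$ as $\sum_{d\geq0}\beta_dH_d$ in the orthonormal Hermite polynomials of $L^2(\gamma_1)$. The variables $X_i$ and $X_l$ are standard normal with correlation $\rho_{il}$, so Mehler's formula (see \cite[Section 11.2]{ODo14}) states that $\E f(X_i)f(X_l)=\sum_d\beta_d^2\rho_{il}^d$. By \eqref{lift}, we have $\sum_{i,l}\tc_i\tc_l\rho_{il}^2=\sum_{i,l}\tc_i\tc_l\rho_{il}=N$. It follows that
$$
\E Q(X/\sqrt2)=\sum_{d\geq0}\beta_d^2\Big(N-\sum_{i,l}\tc_i\tc_l\rho_{il}^{d+1}\Big)=\sum_{d\geq2}\beta_d^2\sum_{i,l}\tc_i\tc_l\rho_{il}^2(1-\rho_{il}^{d-1}).
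$$
All terms are non-negative, and $1-\rho^{d-1}\geq(1-\rho)/2$ for even $d\geq2$ and $|\rho|\leq1$. Keeping only the even $d$, we get
$$
\E Q(X/\sqrt2)\geq\tfrac12D\,\Var f_0(Y),
$$
where $f_0(s)=\frac12(f(s)+f(-s))$ and $Y$ is standard normal.

From \eqref{contr} and $\psi(s)<\min\{s,1\}$, we obtain
$$
\psi(0)-\frac{|s|}{2\sqrt2}\leq f_0(s)\leq\frac12-\frac{|s|}{2\sqrt2}.
$$
Here $\psi(0)\geq\Phi^{-1}(1/4)>-0.7$ and $\E|Y|/(2\sqrt2)<0.3$, so $\E f_0(Y)>-1$. On the other hand, $f_0(Y)<-5/4$ if $|Y|\geq5$, an event of probability greater than $2^{-21}$. Thus $\Var f_0(Y)\geq2^{-25}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Dsmall}]
Taking $z=\psi(0)\sqrt Ne$ in \eqref{square} and using \eqref{contr}, we see that $Q(x)\leq\|x\|^2$. Both $e^q-1$ and $1-e^{-q}$ are at least $qe^{-q}$ for $q\geq0$. By Lemma~\ref{BL}, the integrands in \eqref{defL} and \eqref{defJ} are therefore both at least
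$$
\tfrac12\Phi(t)^N\,\E\big[Q(X)e^{-\|X\|^2/2}\big]=\tfrac12\Phi(t)^N2^{-N/2}\,\E Q(X/\sqrt2).
$$
This is non-negative for all $t$, and by Lemma~\ref{mehler} it is at least $2^{-27-3N/2}D$ for $t\in[0,1]$. Hence $2^{-27-3N/2}D\leq\alpha\varepsilon\leq\sqrt n\,\varepsilon$.
\end{proof}

\section{An almost inscribed regular simplex}\label{secsimplex}

In this section we deduce the statement on which all the results of the introduction rest.

\begin{prop}\label{simplex}
Let $\ell(C)\geq(1-\varepsilon)\ell(\Delta_n)$ or $\ell(C^\circ)\leq(1+\varepsilon)\ell(\Delta_n^\circ)$, and let $\eta=n^{19n}\varepsilon<1$. Then $(1-\eta)T\Delta_n\subset C$ for some $T\in O(n)$.
\end{prop}

On linear maps $P$ of $\R^N$, consider the seminorm given by
$$
|P|_*^2=\frac12\sum_{i,l}\tc_i\tc_l\,\|\tu_i-\tu_l\|^2\langle P\tu_i,\tu_l\rangle^2.
$$
We have $|\Id_N|_*^2=D$. For a unit vector $f$, the number $|f\otimes f|_*^2$ is the variance of the probability measure with mass $\tc_i\langle\tu_i,f\rangle^2$ at $\tu_i$. In other words,
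\begin{equation}\label{var}
|f\otimes f|_*^2=\min_{z\in\R^N}\sum_i\tc_i\langle\tu_i,f\rangle^2\|\tu_i-z\|^2.
\end{equation}
We choose such vectors one at a time, in the spirit of deflation in orthogonal tensor decomposition \cite{MHG15}. The averaging weights are those used to sample a determinantal process \cite{HKPV06}.

\begin{lemma}\label{basis}
There is an orthonormal basis $f_1,\ldots,f_N$ of $\R^N$ with $\sum_j|f_j\otimes f_j|_*^2\leq\frac13\,4^ND$.
\end{lemma}

\begin{proof}
We claim that the range of any orthogonal projection $P\neq0$ contains a unit vector $f$ with $|f\otimes f|_*\leq|P|_*$. This is clear if $P$ has rank one, so let $\tr P\geq2$. If $P\tu_l\neq o$, then \eqref{var} with $f=P\tu_l/\|P\tu_l\|$ and $z=\tu_l$ yields
$$
\tc_l\|P\tu_l\|^2\,|f\otimes f|_*^2\leq\tc_l\sum_i\tc_i\langle\tu_i,P\tu_l\rangle^2\|\tu_i-\tu_l\|^2.
$$
The right sides add up to $2|P|_*^2$, while the weights $\tc_l\|P\tu_l\|^2$ add up to $\tr P\geq2$. This proves the claim.

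For this $f$, the projection $P-f\otimes f$ satisfies $|P-f\otimes f|_*\leq2|P|_*$. Starting from $P=\Id_N$ and repeating, we obtain an orthonormal basis with $|f_j\otimes f_j|_*^2\leq4^{j-1}D$.
\end{proof}

The next step is a variance decomposition followed by whitening. Paatur \cite[Section 3]{Paa26} applies this device to the clusters of a measure already known to be close to a basis. With the weights \eqref{pij}, no clusters are needed, and all the masses are exactly $1$.

\begin{proof}[Proof of Proposition~\ref{simplex}]
Let $p_{ij}$ be the weights \eqref{pij} for the basis in Lemma~\ref{basis}, and put
$$
y_j=\sum_ip_{ij}u_i\in C,\qquad A=\frac nN\sum_{i,j}p_{ij}\,(u_i-y_j)\otimes(u_i-y_j).
$$
By \eqref{iso} and \eqref{pij},
$$
\sum_jy_j=o,\qquad\frac nN\sum_jy_j\otimes y_j=\Id_n-A.
$$
The map $A$ is positive semidefinite. Since lifting multiplies squared distances by $n/N$, \eqref{var} shows that $\tr A=\sum_j|f_j\otimes f_j|_*^2$. Lemma~\ref{basis}, Proposition~\ref{Dsmall} and $N\leq3n/2$ now give
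$$
n\tr A\leq2^{26+7N/2}n^{3/2}\varepsilon\leq n^{13n}\,n^{21n/4}\,n^{3n/4}\,\varepsilon=\eta.
$$
Thus the eigenvalues of $A$ lie in $[0,\eta/n]$, and we may define $w_j=(\Id_n-A)^{-1/2}y_j$.

We have $\sum_jw_j=o$ and $\frac nN\sum_jw_j\otimes w_j=\Id_n$, which means that $\sum_j\tilde w_j\otimes\tilde w_j=\Id_N$. As there are only $N$ vectors $\tilde w_j$, they form an orthonormal basis. Hence the $w_j$ are the vertices of $T\Delta_n$ for some $T\in O(n)$. Finally, $\|w_j-y_j\|=\|w_j-(\Id_n-A)^{1/2}w_j\|\leq\eta/n$, so
$$
T\Delta_n\subset C+\tfrac\eta nB^n\subset C+\eta T\Delta_n.
$$
Comparing support functions, we conclude that $(1-\eta)T\Delta_n\subset C$.
\end{proof}

\section{Observations on bodies close to a simplex}\label{secobs}

We need two elementary lemmas. Variants of the first appear in \cite{BFH21,BFH25}.

\begin{lemma}\label{vol}
If $L\subset L'\subset rB^n$ are convex bodies with $o$ in their interiors, then
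$$
V(L'\setminus L)\leq n\kappa_nr^{n+1}\,\frac{\ell(L)-\ell(L')}{\ell(B^n)}.
$$
\end{lemma}

\begin{proof}
The radial functions $\varrho\leq\varrho'\leq r$ of $L$ and $L'$ satisfy $(\varrho')^n-\varrho^n\leq nr^{n+1}(1/\varrho-1/\varrho')$. Integrate with respect to $\sigma$, and use $V(L)=\kappa_n\int\varrho^n\,d\sigma$ and \eqref{ell}.
\end{proof}

\begin{lemma}\label{vertex}
Let $u\in S^{n-1}$. Number the vertices $w_j$ of $\Delta_n$ so that the numbers $a_j=(1+n\langle u,w_j\rangle)/N$ satisfy $a_1\geq\ldots\geq a_N$, and put $b=b(u)=-a_N$. Then
$$
0\leq b\leq1,\qquad\sum_{j\geq2}|a_j|\leq3nb,\qquad\|u-w_1\|\leq5nb.
$$
\end{lemma}

\begin{proof}
The $a_j$ are the coordinates of $\tu$ in the orthonormal basis $\tilde w_1,\ldots,\tilde w_N$, and $\sum_ja_j=\sum_ja_j^2=1$. So $|a_j|\leq1$, and not all $a_j$ are positive. Next,
$$
0\leq\sum_j(a_1-a_j)(a_j+b)=a_1-1+(Na_1-1)b,
$$
whence $\sum_{j\geq2}a_j=1-a_1\leq nb$. As $|a_j|\leq a_j+2b$, the second assertion follows. Therefore $\|\tu-\tilde w_1\|\leq4nb$, and $\|u-w_1\|\leq\sqrt{3/2}\cdot4nb\leq5nb$.
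\end{proof}

We now fix the setting for the remaining proofs. By Section~\ref{seclift}, the hypotheses of Theorem~\ref{Lowner} and Theorem~\ref{John} yield systems \eqref{iso} with, respectively,
\begin{align}
C\subset K\subset B^n&\quad\text{and}\quad\ell(K)\geq(1-\varepsilon)\ell(\Delta_n),\tag{L}\label{L}\\
B^n\subset K\subset C^\circ&\quad\text{and}\quad\ell(K)\leq(1+\varepsilon)\ell(\Delta_n^\circ).\tag{J}\label{J}
\end{align}
In Theorem~\ref{measure}, we take the $u_i$ from $\supp\mu$. By \eqref{ell}, each of (a) and (b) is \eqref{L} for $K=Z_\infty(\mu)$, and each of (c) and (d) is \eqref{J} for $K=Z_\infty(\mu)^\circ$.

All sets mentioned in the introduction lie in $nB^n$, which has diameter at most $n^2$ and volume at most $n^{2n}$, because $\kappa_n\leq2^n\leq n^n$. So there is nothing to prove if $c\,\varepsilon>n^{2n}$, and we assume that $\varepsilon\leq n^{-24n}$. Since $\ell$ decreases when the body grows, Proposition~\ref{simplex} applies under both \eqref{L} and \eqref{J}. After an orthogonal transformation, we have
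\begin{equation}\label{inner}
(1-\eta)\Delta_n\subset C,\qquad\eta=n^{19n}\varepsilon\leq n^{-5n}.
\end{equation}

By \eqref{inner}, for each vertex $w_j$ there is a $u_i$ with $\langle u_i,w_j\rangle\geq1-\eta$. The vertices are more than $\sqrt2$ apart, so $w_j$ is the vertex nearest to this $u_i$. In the setting of Theorem~\ref{measure}, Lemma~\ref{vertex} therefore gives
\begin{equation}\label{supp}
\delta_H(\supp\mu,\{w_1,\ldots,w_N\})\leq5n\max_{u\in\supp\mu}b(u).
\end{equation}

\section{Proof of Theorem~\ref{Lowner} and of Theorem~\ref{measure} (a), (b)}

Assume \eqref{L}, and put $L=(1-\eta)\Delta_n\subset K$. Then
$$
\ell(L)-\ell(K)\leq\Big(\frac\eta{1-\eta}+\varepsilon\Big)\ell(\Delta_n)\leq3n\eta\,\ell(B^n),
$$
so Lemma~\ref{vol} with $r=1$ yields $V(K\setminus L)\leq3n^2\kappa_n\eta$. As $V(\Delta_n\setminus L)\leq n\kappa_n\eta$, we get
$$
\delta_{\rm vol}(K,\Delta_n)\leq4n^2\kappa_n\eta\leq n^{3n}\eta\leq c\,\varepsilon.
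$$

If $y\in K$ and $\|y\|_L=1+s>1$, then $y$ is the apex of a pyramid over a facet of $L$. This pyramid has volume $sV(L)/N$, and its interior lies in $K\setminus L$. Since $V(L)\geq\frac12n^{-n}\kappa_n$, it follows that $s\leq6Nn^{n+2}\eta\leq n^{5n}\eta$. Thus
\begin{equation}\label{sandL}
(1-\eta)\Delta_n\subset K\subset(1+\xi)\Delta_n,\qquad\xi=n^{24n}\varepsilon\geq2\eta.
\end{equation}
Hence $\delta_H(K,\Delta_n)\leq\xi\leq c\,\varepsilon$, which proves Theorem~\ref{Lowner}.

If $K=Z_\infty(\mu)$ and $u\in\supp\mu$, then \eqref{sandL} gives $n\langle u,w_j\rangle\geq-1-\xi$ for all $j$, that is, $b(u)\leq\xi/N$. The right side of \eqref{supp} is then at most $5\xi\leq c\,\varepsilon$, which proves Theorem~\ref{measure} (a), (b).\qed

\section{Proof of Theorem~\ref{John} and of Theorem~\ref{measure} (c), (d)}

Assume \eqref{J}, and put $L=(1-\eta)K$. By \eqref{inner} and polarity, $L\subset\Delta_n^\circ$. We have
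$$
\ell(L)-\ell(\Delta_n^\circ)\leq\frac{\varepsilon+\eta}{1-\eta}\,\ell(\Delta_n^\circ)\leq3\eta\,\ell(B^n),
$$
so Lemma~\ref{vol} with $r=n$ yields
\begin{equation}\label{volJ}
V(\Delta_n^\circ\setminus L)\leq3n^{n+2}\kappa_n\eta.
\end{equation}
As $V(K\setminus L)\leq n\eta V(K)\leq n^{n+1}\kappa_n\eta$, we get
$$
\delta_{\rm vol}(K,\Delta_n^\circ)\leq4n^{n+2}\kappa_n\eta\leq n^{4n}\eta\leq c\,\varepsilon.
$$

Let $\zeta=n^{23}\varepsilon^{1/n}\leq1/2$, and suppose that some $y\in(1-\zeta)\Delta_n^\circ$ is not in $L$. The ball $y+\zeta B^n$ lies in $\Delta_n^\circ$, and at least half of it misses the convex set $L$. Then $V(\Delta_n^\circ\setminus L)\geq\frac12\zeta^n\kappa_n=\frac12n^{4n}\kappa_n\eta$, contradicting \eqref{volJ}. Thus
\begin{equation}\label{sandJ}
(1-\zeta)\Delta_n^\circ\subset K\subset(1-\eta)^{-1}\Delta_n^\circ,\qquad\zeta\geq\zeta^n\geq2\eta.
\end{equation}
Hence $\delta_H(K,\Delta_n^\circ)\leq n\zeta\leq(c\,\varepsilon)^{1/n}$, which proves Theorem~\ref{John}.

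Now let $K=Z_\infty(\mu)^\circ$, and let $u\in\supp\mu$ satisfy $b=b(u)>0$. We use the notation of Lemma~\ref{vertex}. The affine function $x\mapsto(1-\langle x,u\rangle)/N$ is non-negative on $L$, and it takes the value $a_j$ at the vertex $-nw_j$ of $\Delta_n^\circ$. Starting from $-nw_N$, mark off the fraction $b/(b+|a_j|)$ of the edge leading to $-nw_j$, for $j=1,\ldots,n$. The function is negative in the interior of the simplex spanned by these $n$ segments. Since $V(\Delta_n^\circ)\geq\kappa_n$, Lemma~\ref{vertex} gives
$$
V(\Delta_n^\circ\setminus L)\geq\kappa_n\prod_{j=1}^n\frac b{b+|a_j|}\geq\kappa_n\,\frac b2\,(1+3n)^{-(n-1)}\geq\kappa_n\,\frac b2\,n^{-3(n-1)}.
$$
By \eqref{volJ}, we have $b\leq6n^{4n-1}\eta$. The right side of \eqref{supp} is then at most $30n^{4n}\eta\leq n^{7n}\eta=c\,\varepsilon$, which proves Theorem~\ref{measure} (c), (d).\qed

\section{Proof of Corollary~\ref{width}}

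We may again assume that $\varepsilon\leq n^{-24n}$. In case (i), \eqref{ell} shows that $K^\circ$ satisfies \eqref{L}. Taking polars in \eqref{sandL}, we obtain $(1-\xi)\Delta_n^\circ\subset K\subset(1+\xi)\Delta_n^\circ$ after an orthogonal transformation. So $\delta_H(K,\Delta_n^\circ)\leq n\xi\leq c\,\varepsilon$.

In case (ii), $K^\circ$ satisfies \eqref{J}, and \eqref{sandJ} gives $(1-\eta)\Delta_n\subset K\subset(1+2\zeta)\Delta_n$ in the same way. So $\delta_H(K,\Delta_n)\leq2\zeta\leq(c\,\varepsilon)^{1/n}$.\qed

\end{document}
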